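# Regularity for the nonlinear capacitary Minkowski problem in all dimensions and for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a convex body whose $p$-capacitary measure has a density bounded above and below is strictly convex with $C^{1,\beta}$ boundary. If the density is $C^{k,\alpha}$, the boundary is $C^{k+2,\alpha}$. This was known for $p\le 2$ and for $n\le 3$. We settle the remaining range $n\ge4$, $p>2$, including anisotropic capacities and, for $p\ge n$, Green's functions. The main new tool is a theorem of convex geometry: a closed convex hypersurface whose Gauss curvature measure is doubling on Euclidean balls is $C^1$.

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$. Let $F:\mathbb R^n\to[0,\infty)$ be positively $p$-homogeneous and locally $C^{2,1}$ away from $0$, with
$$\Lambda^{-1}|\zeta|^{p-2}I\le D^2F(\zeta)\le\Lambda|\zeta|^{p-2}I .$$
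Weak solutions of $\operatorname{div}\big((\nabla F)(\nabla v)\big)=0$ are called $\mathcal A$-harmonic. The model case $F(\zeta)=|\zeta|^p$ gives the $p$-Laplacian.

Let $K\subset\mathbb R^n$ be a convex body (compact, with nonempty interior) with Gauss map $g$. An *exterior potential* of $K$ is a continuous function $v$ on an open neighbourhood $O$ of $K$ that vanishes on $K$ and is positive and $\mathcal A$-harmonic in $O\setminus K$. Its gradient has nontangential limits almost everywhere on $\partial K$. Define
$$\mu_{K,v}(\omega)=\int_{g^{-1}(\omega)}F(\nabla v)\,d\mathcal H^{n-1},\qquad \omega\subset S^{n-1}.$$

For $p<n$, the *capacitary measure* corresponds to $v=1-u$, where $u$ is the capacitary potential for the integrand $F(-\zeta)$. In the model case it is denoted $\mu_p(K,\cdot)$. For $p\ge n$, one takes $v$ to be the Green's function with pole at infinity.

The capacitary Minkowski problem prescribes this measure. It is solvable for every finite measure that has centroid $0$ and is not concentrated on a great subsphere, and the solution is unique up to translation [J, CNSXYZ, AGHLV, ALSV]. When $p=n-1$, the measure is prescribed up to a constant factor and the body is unique up to homothety.

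### Previous results

The regularity problem asks whether a positive $C^{k,\alpha}$ density forces a $C^{k+2,\alpha}$ boundary, as it does in the classical Minkowski problem. This was proved:

- by Jerison [J] for the Laplacian;
- by Colesanti, Nyström, Salani, Xiao, Yang and Zhang [CNSXYZ] for the $p$-Laplacian with $1<p<2$;
- by Akman, Lewis and Vogel [ALV, Theorem B] for general $F$, when either $n\in\{2,3\}$, or $n\ge4$ and $1<p\le2$.

To my knowledge, [ALV] is the best previous result. These proofs all use Jerison's weighted integral inequality on sections of the boundary. As explained in [ALV, §1.1], the estimate behind it is not strong enough when $p>2$ and $n\ge4$.

Curvature flows have also been used to construct solutions of Orlicz variants with smooth data [CWZZ]. The question here is the regularity of every weak solution, including for bounded or Hölder data.

### New results

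**Theorem 1.** *Let $n\ge2$ and $1<p<\infty$. Let $v$ be an exterior potential of a convex body $K$, and suppose $d\mu_{K,v}=f\,d\mathcal H^{n-1}$ with $f$ bounded between two positive constants.*

1. *$K$ is strictly convex, and $\partial K$ is $C^{1,\beta}$ for some $\beta>0$.*
2. *If $f$ is continuous, then $\partial K$ is $W^{2,q}$ for every $q<\infty$.*
3. *Let $k\ge0$ and $0<\alpha<1$. If $f\in C^{k,\alpha}(S^{n-1})$ and $F\in C^{k+2,\alpha}_{\rm loc}(\mathbb R^n\setminus\{0\})$, then $\partial K$ is $C^{k+2,\alpha}$ with positive Gauss curvature.*

In particular, [ALV, Theorem B] holds with no restriction on $n$ and $p$.

Write $\Delta(X,r)=\partial K\cap B(X,r)$. For $E\subset\partial K$, let $\mathcal N(E)$ be the set of all outer unit normals at points of $E$. The *Gauss curvature measure* of $K$ is $\kappa(E)=\mathcal H^{n-1}(\mathcal N(E))$; see [S, §4.2].

**Theorem 2.** *Let $K\subset\mathbb R^n$ be a convex body. Suppose that for some constant $D$,*
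$$\kappa(\Delta(X,2r))\le D\,\kappa(\Delta(X,r))\qquad\text{for all }X\in\partial K,\ r>0 .$$
*Then $\partial K$ is $C^1$.*

Caffarelli's theory [C3] assumes doubling on sections, which may be arbitrarily eccentric. Theorem 2 assumes it only on round balls. The theorem is global in nature: in three or more variables there are non-differentiable local convex solutions of $\lambda\le\det D^2\varphi\le\lambda^{-1}$ [C4].

### Method

Hong, Ye and Zhang [HYZ] study existence. Building on [J, CNSXYZ], they treat $\mu_p$ as the first variation of the energy through a Hadamard formula, and they compare it with surface area through a lower bound for the gradient.

In §3 we reprove two known estimates on every boundary ball: a similar lower bound, and an upper bound for which we localise this first variation. These show that the curvature measure of a solution is doubling, so Theorem 2 gives $C^1$ regularity *before* strict convexity is known. On a $C^1$ boundary, a dilation comparison in the spirit of [J] loses only an arbitrarily small power, and the size of $p$ no longer matters (§4). This gives doubling on sections (§5), after which Caffarelli's arguments apply (§6).

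Throughout, $d=n-1$.

## 2. Proof of Theorem 2

Suppose $\partial K$ is not $C^1$. Then some boundary point has a normal cone of dimension at least $2$.

### Step 1: a face along which the normal cone is constant

Choose a boundary point whose normal cone has the largest possible dimension, say $j+1\ge2$. Take it as the origin, with the positive $x_n$-axis passing through an interior point of $K$. Let $P$ be the projection of $K$ to $\mathbb R^d$, and put
$$\varphi(x)=\min\{t:(x,t)\in K\},\qquad x\in P.$$
Then $0\in\operatorname{int}P$, and the subdifferential $\partial\varphi(0)$ has dimension $j$. Choose $\zeta_0$ in its relative interior.

Let $X$ lie in the face of $K$ with outer normal $(\zeta_0,-1)$. The function $\theta\mapsto\theta\cdot X$ is nonpositive on the normal cone at $0$ and vanishes at a relative interior point of that cone. It therefore vanishes on the span of the cone. Hence every normal at $0$ is a normal at $X$.

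By maximality, the normal cones at $0$ and $X$ have the same span. So every normal $\theta$ at $X$ satisfies $\theta\cdot X=0$, and is also a normal at $0$. Thus the two cones are equal. In particular $X$ has no horizontal normal, so it lies over $\operatorname{int}P$.

Subtract $\zeta_0\cdot x$ from $\varphi$. This does not change the Monge–Ampère measure $\nu(E)=|\partial\varphi(E)|$. Now $\varphi\ge0$, and as $t\downarrow0$ the compact convex sets
$$S_t=\{x\in P:\varphi(x)\le t\}$$
decrease to $S_0\subset\operatorname{int}P$. At every point of $S_0$ the subdifferential is the same $j$-dimensional set $N$, which has $0$ in its relative interior.

Over compact subsets of $\operatorname{int}P$, the parametrisation of $\partial K$ as a graph is bi-Lipschitz and $\nu$ is comparable to $\kappa$. Hence there is $D_1$ such that
$$0<\nu(B(x,2r))\le D_1\,\nu(B(x,r))\tag{2.1}$$
for all $x$ near $S_0$ and all small $r$.

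Write $x=(y,z)\in\mathbb R^{d-j}\times\mathbb R^j$, where the second factor is the span of $N$. The first factor is trivial if $j=d$. Choose $b>0$ and $L>1$ such that, within $\mathbb R^j$,
$$\{|\eta|\le b\}\subset N\subset\{|\eta|\le L-1\}.$$
Put $H(z)=\max_{\eta\in N}\eta\cdot z$ and $a=1+L/b$. Then
$$\varphi(y,z)\ge H(z)\ge b|z|.\tag{2.2}$$
For $M\ge1$, define
$$G_t=\{x:\operatorname{dist}(x,S_t)\le Mt\}.$$

### Step 2: an upper bound independent of $M$

We claim that there is $C_1$, independent of $M$, such that
$$\nu(G_t)\le C_1\,\nu(S_{5at})\qquad\text{for }0<t<t_0(M).\tag{2.3}$$

By (2.2), $S_0\subset\{z=0\}$. By upper semicontinuity of $\partial\varphi$, the set $S_0$ has a compact convex product neighbourhood $U=U'\times U''\subset\operatorname{int}P$ on which every subgradient is within $1/M$ of $N$. Integrating along segments gives, on $U$,
$$\varphi(y,z)\le\varphi(y,0)+H(z)+\frac{|z|}M,\qquad|\varphi(y,0)-\varphi(y',0)|\le\frac{|y-y'|}M,\tag{2.4}$$
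and, using (2.2),
$$\varphi(y,0)\le\varphi(y,z)+L|z|\le a\,\varphi(y,z).\tag{2.5}$$

Take $t$ so small that $G_t$ and $S_{5at}$ lie in $\operatorname{int}U$. Let $(y,z)\in G_t$. By (2.2), (2.4) and (2.5),
$$\frac{|z|}M\le t+\frac tb\le at,\qquad\varphi(y,0)\le at+t\le2at .$$
Let $(\xi,\eta)\in\partial\varphi(y,z)$. For every $(y',z')\in U$,
$$H(z)+\xi\cdot(y'-y)\le\varphi(y',z)\le\varphi(y',0)+H(z)+at .$$
The term $H(z)$, which may be of order $Mt$, cancels. By (2.5),
$$\xi\cdot(y'-y)\le a\big(\varphi(y',z')+t\big).\tag{2.6}$$

Given $\eta'\in\mathbb R^j$ with $|\eta'|\le b/4$, consider on $U$ the convex function
$$\psi(y',z')=\varphi(y',z')-\frac{\xi\cdot(y'-y)}{4a}-\eta'\cdot z'.$$
By (2.2) and (2.6), $\psi\ge\varphi/2-t/4$. Also $\psi(y,0)\le2at$. So any minimum point of $\psi$ lies in $S_{5at}\subset\operatorname{int}U$, and therefore
$$\big(\xi/(4a),\eta'\big)\in\partial\varphi(S_{5at}).$$

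Let $\Xi$ be the projection of the compact set $\partial\varphi(G_t)$ to $\mathbb R^{d-j}$. We have shown that
$$\partial\varphi(G_t)\subset\Xi\times\{|\eta|\le L\},\qquad\tfrac1{4a}\Xi\times\{|\eta|\le b/4\}\subset\partial\varphi(S_{5at}).$$
This proves (2.3) with $C_1=(4a)^{d-j}(4L/b)^j$.

### Step 3: a lower bound that grows with $M$

Fix an integer $J\ge1$ and take $M=\max\{1,4^J/b\}$. Fix a unit vector $e\in\{0\}\times\mathbb R^j$.

For $i\in\{0,\dots,J-1\}$, put $r=4^it/b$ and choose a maximal $r$-separated set $\{x_l\}\subset S_t$. The balls $B(x_l,r)$ cover $S_t$. The balls $B(x_l+3re,r/2)$ are pairwise disjoint and, by (2.2), lie in
$$G_t\cap\{3r/2<x\cdot e<9r/2\}.\tag{2.7}$$
Since $B(x_l,r)\subset B(x_l+3re,4r)$, (2.1) shows that for small $t$ the set (2.7) has $\nu$-measure at least $D_1^{-3}\nu(S_t)$.

The $J$ sets (2.7) are disjoint. Together with (2.3), this gives
$$\nu(S_t)\le\frac{C_1D_1^3}{J}\,\nu(S_{5at})\qquad\text{for }0<t<t_1(J).$$
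Since $J$ is arbitrary, iteration yields $\nu(S_t)=O(t^q)$ as $t\to0$, for every $q$.

On the other hand, $S_t\supset B(0,t/L)$ for small $t$. So (2.1) gives $\nu(S_t)\ge c\,t^{\log_2D_1}$, a contradiction. ∎

## 3. A local Hadamard inequality

From now on, $v$ is an exterior potential of $K$. Constants $c,C>0$ may depend on $n,p,F,K,v$ and the bounds for $f$. They never depend on the points, radii or sections under consideration. For $X\in\partial K$, put
$$V(X,r)=\sup_{B(X,r)}v,\qquad m(X,r)=\frac{V(X,r)}r,\qquad w(X)=F(\nabla v(X)).$$

### Known facts

We fix a sufficiently small $r_0>0$, with $B(X,6r_0)\subset O$ for all $X\in\partial K$. Below, $0<r\le r_0$.

**(A)** Harnack's inequality and the comparison principle hold. The Dirichlet problem with continuous data is solvable in bounded open sets satisfying an exterior cone condition. Moreover $v\in W^{1,p}_{\rm loc}(O)$, and Caccioppoli's inequality gives
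$$\int_{B(X,3r)}|\nabla v|^p\le Cr^{n-p}V(X,4r)^p .$$
See [HKM] and [ALV, §2].

**(B)** *Carleson estimate and boundary Harnack inequality.* There is $C_0\ge2$ with the following property. Let $v_1,v_2$ be positive and $\mathcal A$-harmonic in $B(X,C_0r)\setminus K$, vanishing continuously on $\Delta(X,C_0r)$. Let $\theta$ be an outer unit normal at $X$. Then
$$v_1\le C\,v_1(X+r\theta),\qquad\frac{v_1}{v_2}\le C\,\frac{v_1(X+r\theta)}{v_2(X+r\theta)}\qquad\text{in }B(X,r)\setminus K .$$

**(C)** The gradient $\nabla v$ has finite nontangential limits $\mathcal H^{n-1}$-almost everywhere on $\partial K$.

Facts (B) and (C) hold in Lipschitz domains for all $n\ge2$ and $1<p<\infty$. See [LN] for the $p$-Laplacian. For general $F$, see [AGHLV] when $p<n$, [ALSV, §8] when $p\ge n$, and the summary in [ALV, §§2–3].

The Carleson estimate and Harnack chains give
$$V(X,4r)\le C\,v(Y)\qquad\text{if }Y\in B(X,4r)\text{ and }\operatorname{dist}(Y,K)\ge r/2.\tag{3.1}$$
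In particular, $V(X,4r)\le C\,V(X,r)$.

We also use radial barriers. With $\gamma=n\Lambda^2$, direct differentiation shows that $|Y-Z|^{-\gamma}$ is a subsolution and $-|Y-Z|^{-\gamma}$ is a supersolution for $Y\ne Z$.

### Estimates on boundary balls

The estimates of the next two lemmas are known, the second usually being derived from Rellich identities [J, CNSXYZ, AGHLV]. We give short direct proofs.

**Lemma 3.** *For $X\in\partial K$ and $0<\rho\le r\le r_0$,*
$$c\le m(X,r)\le C\,m(X,\rho).\tag{3.2}$$
*At every $Z\in\Delta(X,r)$ where $\nabla v$ has a nontangential limit,*
$$w(Z)\ge c\,m(X,r)^p.\tag{3.3}$$

*Proof.* Let $Z\in\Delta(X,r)$, with outer unit normal $\theta$. The ball $B(Z+2r\theta,2r)$ misses $K$. By (3.1), $v\ge cV(X,r)$ on the concentric closed ball of radius $r$. Comparison with the radial subsolution in the annulus gives
$$v(Z+t\theta)\ge c\,t\,m(X,r),\qquad0<t\le r .$$
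Dividing by $t$ and letting $t\to0$ proves (3.3). Taking $Z=X$ and $t=\rho/2$ proves the second inequality in (3.2). The first follows from the second, since $\inf_Xm(X,r_0)>0$. ∎

**Lemma 4.** *For $X\in\partial K$ and $0<r\le r_0$,*
$$\int_{\Delta(X,r)}w\,d\mathcal H^{n-1}\le Cr^{n-1}m(X,r)^p.\tag{3.4}$$

*Proof.* We push $\Delta(X,r)$ outward and estimate the change of energy in two ways.

Fix a ball $B(Z_0,2b_0)\subset K$. We may assume $r_0\le b_0/4$. Put $e=(X-Z_0)/|X-Z_0|$. For $Y\in K\cap B(X,4r)$, the ball $B(Y-|X-Z_0|e,b_0)$ lies in $K$. Consequently $Y-te\in K$ for $0\le t\le r$, and $e\cdot\theta\ge c$ for every outer unit normal $\theta$ on $\Delta(X,4r)$.

Let $B=B(X,3r)$. Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B(X,2r)$, and $|\nabla\chi|\le2/r$. For $0<\tau<r/4$, set
$$v_\tau(Y)=v\big(Y-\tau\chi(Y)e\big).$$
A change of variables and (A) give
$$\int_B\big(F(\nabla v_\tau)-F(\nabla v)\big)\le\frac{C\tau}r\int_B|\nabla v|^p\le C\tau\,r^{n-1}m(X,r)^p.\tag{3.5}$$

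The function $v_\tau$ vanishes on $K$ and on the layer
$$\Gamma_\tau=\{Z+te:Z\in\Delta(X,r),\ 0<t<\tau\}.$$
In particular $v_\tau-v\in W_0^{1,p}(B\setminus K)$, so it is an admissible test function for the equation. The left side of (3.5) therefore equals
$$\int_B\Big(F(\nabla v_\tau)-F(\nabla v)-(\nabla F)(\nabla v)\cdot(\nabla v_\tau-\nabla v)\Big).$$
The integrand is nonnegative by convexity. On $\Gamma_\tau$ it equals $(p-1)F(\nabla v)$, by Euler's identity. Since $e\cdot g\ge c$, we obtain
$$\int_{\Delta(X,r)}\frac1\tau\int_0^\tau F\big(\nabla v(Z+te)\big)\,dt\,d\mathcal H^{n-1}(Z)\le Cr^{n-1}m(X,r)^p .$$
The rays $Z+te$ are nontangential, so (C) and Fatou's lemma give (3.4). ∎

**Proposition 5.** *Under the hypotheses of Theorem 1, the measures $\kappa$ and $w\,\mathcal H^{n-1}$ on $\partial K$ are comparable, and $\partial K$ is $C^1$.*

*Proof.* The support function of $K$ is differentiable almost everywhere. So the directions that are normal at more than one point form an $\mathcal H^{n-1}$-null set, which is also $\mu_{K,v}$-null. Hence, for compact $E\subset\partial K$,
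$$\int_Ew\,d\mathcal H^{n-1}=\mu_{K,v}(\mathcal N(E))=\int_{\mathcal N(E)}f\,d\mathcal H^{n-1}.\tag{3.6}$$
This proves comparability.

By (3.3) and (3.4), $\kappa(\Delta(X,r))$ is comparable to $r^{n-1}m(X,r)^p$ for $r\le r_0$. Doubling for $r\le r_0/2$ now follows from (3.2). For larger $r$ it follows from $\kappa(\Delta(X,r_0/2))\ge c$. Theorem 2 applies. ∎

## 4. Contraction towards a boundary point

For the rest of the proof, assume the hypotheses of Theorem 1, so that $\partial K$ is $C^1$. Fix
$$\varepsilon=\frac1{2p}.$$

**Lemma 6.** *For $X\in\partial K$, $0<r\le r_0$ and $0<\delta\le1$,*
$$V(X,\delta r)\le C\delta^{1-\varepsilon}V(X,r).$$
*In particular, $m(X,r)\le Cr^{-\varepsilon}$.*

*Proof.* Let $0<\sigma<1/8$ and put $Z=X-(\sigma+\frac14)r\,g(X)$. Since $\partial K$ is compact and $C^1$, there is $r_\sigma>0$, independent of $X$, such that $\overline B(Z,r/4)\subset K$ whenever $r\le r_\sigma$.

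We have $\overline B(Z,r/2)\subset B(X,r)$. In $B(Z,r/2)\setminus K$, compare $v$ with the radial supersolution that equals $0$ on $\partial B(Z,r/4)$ and $V(X,r)$ on $\partial B(Z,r/2)$. Points of $B(X,\sigma r)$ are within $2\sigma r$ of the inner ball. Therefore
$$V(X,\sigma r)\le C_*\,\sigma\,V(X,r),$$
with $C_*$ independent of $\sigma$.

Fix $\sigma$ with $C_*\sigma^\varepsilon\le1$ and iterate. Since $V$ is monotone in the radius, the scales between $r_\sigma$ and $r_0$ affect only the constant. ∎

Put $r_1=r_0/(2C_0)$.

**Lemma 7.** *If $X\in\partial K$, $|Y-X|\le r_1$ and $0<\delta\le1$, then*
$$v\big(X+\delta(Y-X)\big)\le C\delta^{1-\varepsilon}v(Y).$$

*Proof.* Let $\tilde v(Z)=v(X+\delta(Z-X))$. This function is $\mathcal A$-harmonic where it is positive, and it vanishes on $K$ by convexity. So we may assume $Y\notin K$.

Put $r=2|Y-X|$ and $B=B(X,C_0r)$. Let $v_1$ be $\mathcal A$-harmonic in $B\setminus K$ with boundary values $\tilde v+\delta^{1-\varepsilon}v$. It vanishes on $B\cap\partial K$.

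Comparison in $B\setminus K$ gives $v_1\ge\delta^{1-\varepsilon}v>0$. Comparison in $B\cap\{\tilde v>0\}$ gives $v_1\ge\tilde v$. By the maximum principle, Lemma 6 and (3.1),
$$v_1\le C\delta^{1-\varepsilon}V(X,C_0r)\le C\delta^{1-\varepsilon}v\big(X+r\,g(X)\big).$$
The boundary Harnack inequality now gives $\tilde v(Y)\le v_1(Y)\le C\delta^{1-\varepsilon}v(Y)$. ∎

## 5. Doubling on sections

Take any boundary point as the origin, with outer normal $-e_n$. Choose $0<R\le r_1/4$ so that, over $\overline B_R\subset\mathbb R^d$, the lower boundary of $K$ is the graph of a convex $C^1$ function $\varphi\ge0$ with $|\nabla\varphi|\le1$. Write $\hat x=(x,\varphi(x))$.

By Proposition 5, the Monge–Ampère measure $\nu$ of $\varphi$ has a density comparable to $w(\hat x)$.

A *section* is a nonempty set
$$S=\{x\in B_R:\psi(x)<0\},\qquad\psi=\varphi-\ell,$$
where $\ell$ is affine and $\overline S\subset B_{R/4}$. By John's theorem, there are a point $y$ and an open ellipsoid $E$ centred at $0$ such that
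$$y+E\subset S\subset y+dE .$$

**Proposition 8.** *Every section satisfies $\nu(S)\le C\,\nu(y+\frac12E)$.*

*Proof.* Let $\rho$ be the smallest semi-axis of $E$, and put
$$S^+=S+B_\rho,\qquad W(x)=m(\hat x,\rho).$$
Then $S^+\subset B_{R/2}$ and $S^+\subset y+(d+1)E$.

Since $\psi$ has an interior minimum, $|\nabla\ell|\le1$, and hence $|\nabla\psi|\le2$. Every point of $\overline{S^+}$ is within distance $d\rho$ of $\partial S$, where $\psi=0$. Thus
$$|\psi|\le2d\rho\quad\text{on }\overline{S^+}.\tag{5.1}$$

*Claim.* If $x_0,x_1\in\overline{S^+}$, $0<\delta\le1$ and $x=x_0+\delta(x_1-x_0)$, then
$$W(x)\le C\delta^{-\varepsilon}W(x_1).\tag{5.2}$$

To prove this, put $Q=\hat x-\rho e_n$. Then $\operatorname{dist}(Q,K)\ge\rho/\sqrt2$, so (3.1) gives $\rho W(x)\le Cv(Q)$.

Let $Y=\hat x_0+(Q-\hat x_0)/\delta$. Its horizontal component is $x_1$, and
$$Y_n-\varphi(x_1)=\psi(x_0)-\psi(x_1)+\frac{\psi(x)-\psi(x_0)-\rho}\delta .$$
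By (5.1), $|Y-\hat x_1|<r$, where $r=10d\rho/\delta$.

If $r\le r_1/2$, then $|Y-\hat x_0|\le r_1$. Lemma 7 and (3.2) give
$$\rho W(x)\le C\delta^{1-\varepsilon}v(Y)\le C\delta^{1-\varepsilon}\,r\,m(\hat x_1,r)\le C\delta^{-\varepsilon}\rho\,W(x_1).$$

If $r>r_1/2$, then $\delta\le C\rho$. Lemma 6 and (3.2) give
$$W(x)\le C\rho^{-\varepsilon}\le C\delta^{-\varepsilon}\le C\delta^{-\varepsilon}W(x_1).$$
This proves the claim.

*Upper bound.* Let $\|\cdot\|$ be the Minkowski gauge of $S^+-y$. For $x\in S^+\setminus\{y\}$, apply (5.2) with
$$x_1=y,\qquad x_0=y+\frac{x-y}{\|x-y\|},\qquad\delta=1-\|x-y\|.$$
Since $p\varepsilon=1/2$,
$$\int_{S^+}W^p\,dx\le C\,W(y)^p\,|S^+|\int_0^1t^{d-1}(1-t)^{-1/2}\,dt\le C\,|E|\,W(y)^p .$$
By (3.4) and (3.2), $\nu(B(x,\rho))\le C\rho^dW(x)^p$ for $x\in S^+$. Fubini's theorem therefore gives
$$\nu(S)\le\frac1{|B_\rho|}\int_{S^+}\nu(B(x,\rho))\,dx\le C\,|E|\,W(y)^p .$$

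*Lower bound.* For $x_1\in y+\frac12E$, apply (5.2) with $x_0=2y-x_1$ and $\delta=\frac12$. This gives $W(y)\le CW(x_1)$. By (3.3), $w(\hat x_1)\ge cW(x_1)^p$ for almost every $x_1$. Hence
$$\nu(y+\tfrac12E)\ge c\,|E|\,W(y)^p .$$
The two bounds prove the proposition. ∎

## 6. Proof of Theorem 1

The remaining arguments follow Caffarelli [C1, C3]; see also [G, FM]. We include them to show that Proposition 8 is all that is needed.

**Lemma 9.** *There is $\eta\in(0,1)$ such that for every section $S$, with $h=-\min_S\psi$,*
$$x\in S,\quad\psi(x)\le-h/2\quad\Longrightarrow\quad x+\eta(S-S)\subset S .$$

*Proof.* An affine change of variables multiplies the Monge–Ampère measure by a constant. We may therefore assume $B_1\subset S\subset B_d$ and $\nu(S)\le C\nu(B_{1/2})$.

Since $-h\le\psi\le0$ on $B_1$, we have $|\nabla\psi|\le2h$ on $B_{1/2}$. Thus $\nu(S)\le Ch^d$. Aleksandrov's maximum principle [G, Theorem 1.4.2] states that
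$$|\psi(x)|^d\le C(d)\,(\operatorname{diam}S)^{d-1}\operatorname{dist}(x,\partial S)\,\nu(S).$$
So $\operatorname{dist}(x,\partial S)\ge c$ whenever $\psi(x)\le-h/2$. Since $S-S\subset B_{2d}$, the lemma follows. ∎

### Strict convexity

Suppose a supporting hyperplane meets $K$ in a set $G$ with more than one point. Centre the coordinates of §5 at an exposed point of $G$. Since $\partial K$ is $C^1$, we have $G\subset\mathbb R^d\times\{0\}$. There is a linear function $\lambda$ on $\mathbb R^d$ that is positive on $G\setminus\{0\}$.

Choose $z\in G\setminus\{0\}$ so close to $0$ that $G\cap\{\lambda\le2\lambda(z)\}\subset B_{R/8}$. Normalise so that $\lambda(z)=1$. For $\tau>0$, put
$$\psi_\tau=\varphi-\tau(2-\lambda),\qquad S^\tau=\{x\in B_R:\psi_\tau(x)<0\}.$$
The set $S^\tau$ contains $0$ and $z$. As $\tau\to0$, all limit points of $S^\tau$ lie in $G\cap\{\lambda\le2\}$. So for small $\tau$, the set $S^\tau$ is a section contained in $\{\lambda>-\eta\}$.

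For such $\tau$ we have $\min\psi_\tau\ge-3\tau$, while $\psi_\tau(0)=-2\tau$. Lemma 9 gives $-\eta z\in S^\tau$. This contradicts $\lambda(-\eta z)=-\eta$. Hence $K$ is strictly convex.

### Hölder continuity of the normal

In any chart of §5, put
$$\mathcal E(x,z)=\varphi(x+z)-\varphi(x)-\nabla\varphi(x)\cdot z .$$
By strict convexity, for $x$ and $z\ne0$ in a small fixed ball about $0$, the set
$$\{x'\in B_R:\mathcal E(x,x'-x)<2\mathcal E(x,z)\}$$
is a section with $h=2\mathcal E(x,z)$. Lemma 9 applies at both $x+z$ and $x$, and gives
$$\mathcal E(x,(1+\eta)z)\le2\mathcal E(x,z),\qquad\mathcal E(x,-\eta z)\le2\mathcal E(x,z).$$
Apply the first inequality a bounded number of times, starting from $-\eta z$. On a smaller ball we obtain
$$\mathcal E(x,-2z)\le C\,\mathcal E(x,z).$$

For a unit vector $e$, put $u(s)=\varphi(x+se)$. By convexity, for small $s>0$,
$$s\big(u'(0)-u'(-s)\big)\le\mathcal E(x,-2se)\le C\,\mathcal E(x,se)\le Cs\big(u'(s)-u'(0)\big).$$
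The same holds with $e$ replaced by $-e$. Thus, on every segment near $0$, each half carries at most the fraction $C/(1+C)$ of the increase of the directional derivative.

Repeated bisection gives $u'(s)-u'(0)\le Cs^\beta$ for some $\beta\in(0,1)$. Hence $0\le\mathcal E(x,z)\le C|z|^{1+\beta}$, uniformly for small $x$ and $z$. This implies $\varphi\in C^{1,\beta}$ near $0$. Compactness of $\partial K$ completes the proof of part 1.

### Higher regularity

Since $\partial K$ is $C^{1,\beta}$, Lieberman's theorem [L] shows that $\nabla v$ is Hölder continuous up to $\partial K$. By (3.2) and (3.3), $|\nabla v|\ge c$ near $\partial K$, outside $K$.

The Gauss map is now a homeomorphism. In a chart, (3.6) becomes
$$\det D^2\varphi=\frac{F(\nabla v(\hat x))\,(1+|\nabla\varphi|^2)^{(n+1)/2}}{f(g(\hat x))}\tag{6.1}$$
in the Aleksandrov sense.

We use Caffarelli's interior estimates [C2]. A strictly convex solution with positive continuous right side is locally $W^{2,q}$ for all $q<\infty$. If the right side is also $C^{0,\alpha'}$ with $0<\alpha'<1$, the solution is locally $C^{2,\alpha'}$. The first statement proves part 2.

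Now suppose $f\in C^{0,\alpha}$. The right side of (6.1) is Hölder continuous, so $\partial K$ is $C^{2,\alpha'}$ for some $\alpha'>0$, with positive Gauss curvature. Near $\partial K$, the function $v$ solves
$$\sum_{i,j}F_{ij}(\nabla v)\,v_{ij}=0,$$
a uniformly elliptic equation with Hölder coefficients. Boundary Schauder theory [GT, Chapter 6] shows that $\nabla v$ is Lipschitz up to $\partial K$. The right side of (6.1) is therefore $C^{0,\alpha}$, and $\partial K$ is $C^{2,\alpha}$.

Finally, assume the hypotheses of part 3, and suppose $\partial K$ is $C^{i+2,\alpha}$ with $0\le i<k$. Schauder theory gives $v\in C^{i+2,\alpha}$ up to $\partial K$. So the right side of (6.1) is $C^{i+1,\alpha}$. Equation (6.1) is now uniformly elliptic, and differentiating it gives $\varphi\in C^{i+3,\alpha}$. Induction proves part 3. ∎

## 7. Consequences

Combining Theorem 1 with the existence theory of [AGHLV, ALSV] gives classical solvability.

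**Corollary 10.** *Let $n\ge2$ and $1<p<\infty$. Let $F$ and $f>0$ be as in Theorem 1(3), with $\int_{S^{n-1}}\theta f(\theta)\,d\theta=0$. Then there is a convex body with $C^{k+2,\alpha}$ boundary and Gauss curvature $\mathcal K>0$ such that*
$$F(\nabla v)=\tau\,f(g)\,\mathcal K\quad\text{on }\partial K.$$
*Here $v$ is one minus the capacitary potential if $p<n$, and the Green's function if $p\ge n$. The constant $\tau>0$ can be taken to be $1$ unless $p=n-1$.*

Theorem 1 also applies to the Orlicz–Minkowski problem, for which [HYZ] constructs weak solutions. Let $h_K$ denote the support function of $K$.

**Corollary 11.** *Let $1<p<n$, and let $f\in C^{k,\alpha}(S^{n-1})$ and $\phi\in C^{k,\alpha}_{\rm loc}(0,\infty)$ be positive. Suppose $0\in\operatorname{int}K$ and*
$$\tau\,\phi(h_K)\,d\mu_p(K,\cdot)=f\,d\mathcal H^{n-1}$$
*for some $\tau>0$. Then $\partial K$ is $C^{k+2,\alpha}$ with positive Gauss curvature.*

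*Proof.* The function $h_K$ is positive and Lipschitz. So $\mu_p(K,\cdot)$ has a positive $C^{0,\alpha}$ density, and Theorem 1 gives a $C^{2,\alpha}$ boundary with positive curvature.

If $\partial K$ is $C^{i+2,\alpha}$ with positive curvature and $i<k$, then $h_K\in C^{i+2,\alpha}$. The density is then $C^{i+1,\alpha}$, and Theorem 1 applies again. ∎
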